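\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[top=3.5cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Strichartz estimates for Baouendi--Grushin operators]{A short proof of Strichartz estimates for Baouendi--Grushin operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Strichartz estimates of Burq and Latocca for Baouendi--Grushin operators on $\R^{d_1}\times Y$, where $Y$ is a Euclidean space or a compact manifold. A pointwise bound for the heat semigroup reduces them to the case of an $L^2$ norm in the first variable. This variable can then be frozen, and the usual Strichartz estimate on $Y$ applies. The argument removes the $\varepsilon$ loss of derivatives for finite space exponents. As an application, we enlarge the range of exponents.
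\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Baouendi--Grushin operator}

Let $Y$ be either $\R^{d_2}$ (the \emph{Euclidean case}) or a smooth compact Riemannian manifold $M$ of dimension $d_2$ without boundary (the \emph{compact case}). On $L^2(\R^{d_1}_x\times Y_y)$, with $d_1\geqslant1$, the operator of Baouendi and Grushin \cite{Baouendi,Grushin} is
\[
    L=-\Delta_G=-\Delta_x+|x|^2P^2,\qquad P=\sqrt{-\Delta_y},
\]
the sum being taken in the sense of quadratic forms. The corresponding Sobolev norms are $\|u\|_{H^s_G}=\|(1+L)^{s/2}u\|_{L^2_{x,y}}$.

Burq and Latocca \cite{BL} proved Strichartz estimates in the spaces $L^p_tL^q_xL^r_y$ for the groups
\[
    U(t)=e^{\pm itL^\sigma},\qquad 1\leqslant\sigma<2,
\]
and applied them to nonlinear Schrödinger equations. The purpose of this note is to show that these estimates require no dispersive analysis in mixed norms. They can be read off from the classical estimates on $Y$, one value of $x$ at a time.

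\subsection{Main results}

Set $k=d_2-1$ if $\sigma=1$ and $k=d_2$ if $\sigma>1$, and assume $k\geqslant1$. Write $\delta_r=\frac12-\frac1r$. A triple $(p,q,r)\in[2,\infty]^3$ is called \emph{admissible} if
\begin{equation}\label{eq.line}
    \frac2p=k\delta_r,\qquad p>2,
\end{equation}
and
\begin{equation}\label{eq.lower}
    d_2\delta_r>\begin{cases}
        \frac12 & \text{in the Euclidean case,}\\
        \frac12+\frac1p & \text{in the compact case.}
    \end{cases}
\end{equation}
The number of derivatives involved is
\begin{equation}\label{eq.gamma}
    \gamma_{q,r}=2s_r+d_1\delta_q,\qquad\text{where}\quad
    s_r=\begin{cases}
        d_2\delta_r-\frac\sigma p & \text{in the Euclidean case,}\\
        d_2\delta_r-\frac1p & \text{in the compact case.}
    \end{cases}
\end{equation}
We prove the following form of \cite[Theorem 1]{BL}.

\begin{maintheorem}[Strichartz estimates]\label{thm.main}
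Let $(p,q,r)$ and $(a,b,c)$ be admissible, and let $\varepsilon>0$ and $T>0$. Then
\begin{align}
    \|U(t)u\|_{L^p_TL^q_xL^r_y}
    &\leqslant C\|u\|_{H_G^{\gamma_{q,r}+\varepsilon}},\label{eq.hom}\\
    \Big\|\int_0^TU(-t')G(t')\dd t'\Big\|_{L^2_{x,y}}
    &\leqslant C\big\|(1+L)^{\frac{\gamma_{q,r}+\varepsilon}2}G\big\|_{L^{p'}_TL^{q'}_xL^{r'}_y},\label{eq.dual}\\
    \Big\|\int_0^tU(t-t')F(t')\dd t'\Big\|_{L^p_TL^q_xL^r_y}
    &\leqslant C\big\|(1+L)^{\frac{\gamma_{q,r}+\gamma_{b,c}+\varepsilon}2}F\big\|_{L^{a'}_TL^{b'}_xL^{c'}_y}.\label{eq.inhom}
\end{align}
In the Euclidean case $C$ does not depend on $T$. One may take $\varepsilon=0$ in \eqref{eq.hom} and \eqref{eq.dual} if $q,r<\infty$, and in \eqref{eq.inhom} if $q,r,b,c<\infty$.
\end{maintheorem}

\begin{remark}[Comparison with the original statement]
In the Euclidean case, \eqref{eq.line} and \eqref{eq.gamma} give
\[
    \gamma_{q,r}=(d_2+1)\delta_r+d_1\delta_q\quad(\sigma=1),\qquad
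    \gamma_{q,r}=d_2(2-\sigma)\delta_r+d_1\delta_q\quad(\sigma>1),
\]
and in the compact case $\gamma_{q,r}$ is larger by $\frac{2(\sigma-1)}p$. These are the indices of \cite{BL}. The equality in \eqref{eq.line} is the scaling relation of that paper, the condition $p>2$ is its upper bound on $\delta_r$, and \eqref{eq.lower} is its lower bound. Thus Theorem~\ref{thm.main} contains both parts of \cite[Theorem 1]{BL}. The possibility of removing the $\varepsilon$ loss was raised in a remark there.
\end{remark}

\begin{remark}[On the fractional case]
For $\sigma>1$, condition \eqref{eq.lower} cannot be met when $d_2=1$, since $\delta_r\leqslant\frac12$. Nor can it be met when $Y$ is compact, since \eqref{eq.line} then gives $d_2\delta_r-\frac1p=\frac1p<\frac12$. In these two situations Theorem~\ref{thm.main} and \cite[Theorem 1]{BL} are both empty.
\end{remark}

Our method also gives the following complement, which is not needed for Theorem~\ref{thm.main}. It includes the fractional estimates on compact manifolds of dimension at least two.

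\begin{maintheorem}[Removal of the lower bound]\label{thm.range}
If $d_2\geqslant2$ and $\varepsilon>0$, then \eqref{eq.hom}, \eqref{eq.dual} and \eqref{eq.inhom} hold for all triples in $[2,\infty]^3$ that satisfy \eqref{eq.line}.
\end{maintheorem}

\subsection{Some related results}

On each Hermite mode, $L$ acts as a multiple of $P$. This is the source of the lack of dispersion for $d_2=\sigma=1$, see \cite{BGX,GG}. When the center has higher dimension, dispersive estimates on $H$-type groups were proved in \cite{DH}. Estimates in which the $y$ norm is taken last come from restriction theory, see \cite{GMS,BF}.

The closest work is \cite{BL}, from which we keep the expansion in Hermite modes and the summation of the modes by the Cauchy--Schwarz inequality. There the modes are localized dyadically in $L$ and in $P$. A dispersive estimate in $L^q_xL^r_y$ is proved for each piece by Stein interpolation and passed through a $TT^*$ argument in mixed norms. The resulting $x$ derivatives are then compared with powers of $L$, and the pieces are summed.

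We replace these steps by two observations. First, the Sobolev embedding in $x$ holds with powers of $L$ in place of $x$ derivatives (Lemma~\ref{lem.sobolev}). These powers commute with $U(t)$, so only $q=2$ has to be considered. Second, when $q=2$, Minkowski's inequality moves the $x$ norm outside the time norm, and each mode is estimated by the single line \eqref{eq.mode}. No frequency localization or interpolation is used in the proof of Theorem~\ref{thm.main}, except inside the classical scalar estimate on $Y$.

Both observations adapt known devices. Domination of a semigroup by means of the Trotter formula is familiar from the diamagnetic inequality, see \cite{HSU,Simon}. Minkowski's inequality is used in a similar way by Tzvetkov and Visciglia \cite{TV} for the Laplacian on product manifolds. In the compact case we add up estimates over time intervals, as in \cite{BGT,BL}.

\subsection{Structure of the article and notation}

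Section~\ref{sec.prelim} contains the embedding, the Hermite expansion and the classical estimates on $Y$. Theorem~\ref{thm.main} is proved in Section~\ref{sec.stri} and Theorem~\ref{thm.range} in Section~\ref{sec.range}.

We write $L^p_T$ for $L^p(0,T)$ and $p'$ for the conjugate exponent of $p$. In a mixed norm, the rightmost norm is taken first. Complex conjugation exchanges the two signs in $U(t)$, so we take $U(t)=e^{itL^\sigma}$ from now on.

\section{Some useful results}\label{sec.prelim}

\subsection{An embedding in mixed norms}

We use Kato's form of the Trotter formula \cite{Kato}: if $A,B\geqslant0$ are self-adjoint and their form domains have dense intersection, then $(e^{-\tau A/n}e^{-\tau B/n})^n$ converges strongly to $e^{-\tau(A+B)}$ for $\tau>0$, where $A+B$ is the form sum.

\begin{lemma}\label{lem.sobolev}
Let $q,r\in[2,\infty]$ and $\alpha\geqslant d_1\delta_q$, with $\alpha>d_1\delta_q$ if $q=\infty$. Then for $v\in L^2_{x,y}\cap L^2_xL^r_y$,
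\[
    \|(1+L)^{-\alpha/2}v\|_{L^q_xL^r_y}\leqslant C\|v\|_{L^2_xL^r_y}.
\]
\end{lemma}

\begin{proof}
We may assume $\alpha>0$. Write $[v](x)=\|v(x,\cdot)\|_{L^r_y}$. The heat semigroup of $Y$ is a contraction on $L^r(Y)$, and $e^{\tau\Delta_x}$ has a positive kernel. Hence, for almost every $x$,
\[
    [e^{\tau|x|^2\Delta_y}v]\leqslant[v],\qquad [e^{\tau\Delta_x}v]\leqslant e^{\tau\Delta_x}[v].
\]
By iteration, $[(e^{\frac\tau n\Delta_x}e^{\frac\tau n|x|^2\Delta_y})^nv]\leqslant e^{\tau\Delta_x}[v]$. The Trotter formula and Fatou's lemma, along an almost everywhere convergent subsequence, give $[e^{-\tau L}v]\leqslant e^{\tau\Delta_x}[v]$. Integrating against $\Gamma(\frac\alpha2)^{-1}\tau^{\frac\alpha2-1}e^{-\tau}\dd\tau$ over $(0,\infty)$, we obtain
\[
    [(1+L)^{-\alpha/2}v]\leqslant(1-\Delta_x)^{-\alpha/2}[v].
\]
The usual embedding $H^\alpha(\R^{d_1})\hookrightarrow L^q(\R^{d_1})$ concludes the proof.
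\end{proof}

\subsection{The Hermite expansion}

Diagonalize $P$, by the Fourier transform on $\R^{d_2}$ or by an eigenbasis on $M$. On a fiber where $P=\rho>0$, the operator $L$ is the harmonic oscillator $-\Delta_x+\rho^2|x|^2$. Its eigenspaces span $L^2_x$, and its eigenvalues are $\lambda_m\rho$, where $\lambda_m=2m+d_1$ and $m\geqslant0$.

For $u\in L^2_{x,y}$, define $u_m$ by projecting onto the $m$-th eigenspace in every such fiber. Let $u_*$ be the projection of $u$ onto $L^2_x\otimes\ker P$, which is zero in the Euclidean case. These projections are mutually orthogonal and commute with $L$, and
\begin{equation}\label{eq.hermite}
    u=u_*+\sum_{m\geqslant0}u_m,\qquad \varphi(L)u_m=\varphi(\lambda_mP)u_m
\end{equation}
for every Borel function $\varphi$. In particular $u_m(x,\cdot)\perp\ker P$ for almost every $x$, and $\sum_m\|u_m\|_{H^s_G}^2\leqslant\|u\|_{H^s_G}^2$. The operator $\varphi(\lambda_mP)$ acts on the variable $y$ alone. We need no information on the Hermite functions themselves.

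\subsection{The classical estimates on $Y$}

\begin{theorem}[See \cite{KT,COX,Kap,MSS,Dinh}]\label{thm.classical}
Let $(p,r)$ satisfy \eqref{eq.line} with $r>2$. Let $s\geqslant s_r$, with $s>s_r$ if $r=\infty$. Put $J=\R$ in the Euclidean case and $J=[0,1]$ in the compact case. Then
\begin{equation}\label{eq.classical}
    \|e^{itP^\sigma}f\|_{L^p(J;L^r(Y))}\leqslant C\|(1+P)^sf\|_{L^2(Y)}.
\end{equation}
\end{theorem}

\begin{proof}
We recall the standard argument on $\R^{d_2}$, where $s_r>0$ because $\sigma<2$. Let $\chi\in C_c^\infty(0,\infty)$ be real. The Hessian of $|\eta|^\sigma$ has rank $k$ for $\eta\neq0$. By stationary phase \cite[Chapter VIII, \S5.8]{Stein}, the kernel of $e^{itP^\sigma}\chi(P)^2$ is therefore $O(|t|^{-k/2})$. Interpolation with the $L^2$ bound shows that its norm from $L^{r'}$ to $L^r$ is $O(|t|^{-2/p})$. As $2<p<\infty$, the Hardy--Littlewood--Sobolev inequality and $TT^*$ show that $e^{itP^\sigma}\chi(P)$ maps $L^2$ to $L^p_tL^r_y$. By scaling, the Littlewood--Paley pieces $f_N$ of $f$, $N\in2^{\mathbb Z}$, satisfy
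\[
    \|e^{itP^\sigma}f_N\|_{L^p_tL^r_y}\leqslant CN^{s_r}\|f_N\|_{L^2}.
\]
If $s>s_r$, sum with the triangle inequality. If $s=s_r$, so that $r<\infty$, use instead the Littlewood--Paley inequality $\|h\|_{L^r}^2\leqslant C\sum_N\|h_N\|_{L^r}^2$ and $p\geqslant2$.

On $M$, with $r<\infty$, the statement is the wave estimate of \cite{Kap,MSS} when $\sigma=1$ (see \cite[Theorem 1]{CDM} for the half-wave form), and it is \cite[Theorem 1.2]{Dinh} when $\sigma>1$. If $r=\infty$, choose $(\tilde p,\tilde r)$ satisfying \eqref{eq.line} with $\tilde r$ finite and so large that $s-s_{\tilde r}>d_2/\tilde r$. Then $\tilde p>p$, and \eqref{eq.classical} follows from the case $(\tilde p,\tilde r)$, the embedding $W^{s-s_{\tilde r},\tilde r}(M)\hookrightarrow L^\infty(M)$ and Hölder's inequality in time.
\end{proof}

\section{Strichartz estimates}\label{sec.stri}

Let $p,r,s$ be as in Theorem~\ref{thm.classical}, and put
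\[
    \beta=d_2\delta_r\ \text{ in the Euclidean case},\qquad \beta=s\ \text{ in the compact case}.
\]
We shall use \eqref{eq.classical} in the following rescaled form: for all $\lambda\geqslant1$ and $f\perp\ker P$,
\begin{equation}\label{eq.scaled}
    \|e^{it(\lambda P)^\sigma}f\|_{L^p_TL^r_y}\leqslant C\lambda^{-\beta}\|(1+\lambda P)^sf\|_{L^2_y}.
\end{equation}
This is a change of variables, which we carry out in \S\ref{sec.eucl} and \S\ref{sec.compact}. We first deduce Theorem~\ref{thm.main} from it.

\begin{proposition}[The case $q=2$]\label{prop.q2}
If $\beta>\frac12$, then $\|U(t)u\|_{L^p_TL^2_xL^r_y}\leqslant C\|u\|_{H^{2s}_G}$.
\end{proposition}

\begin{proof}
Since $p\geqslant2$, Minkowski's inequality allows us to take the $L^2_x$ norm last. We then apply \eqref{eq.scaled} to $f=u_m(x,\cdot)$ for each fixed $x$. In view of \eqref{eq.hermite},
\begin{equation}\label{eq.mode}
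    \|U(t)u_m\|_{L^p_TL^2_xL^r_y}
    \leqslant\|e^{it(\lambda_mP)^\sigma}u_m\|_{L^2_xL^p_TL^r_y}
    \leqslant C\lambda_m^{-\beta}\|u_m\|_{H^{2s}_G}.
\end{equation}
By the Cauchy--Schwarz inequality, the sum over $m$ is at most $C(\sum_m\lambda_m^{-2\beta})^{1/2}\|u\|_{H^{2s}_G}$, and this series converges because $\beta>\frac12$.

In the compact case there remains $u_*$. For almost every $x$, the function $U(t)u_*(x,\cdot)$ lies in $\ker P$, a finite-dimensional space of smooth functions on which the $L^r$ and $L^2$ norms are equivalent. Hence $\|U(t)u_*\|_{L^p_TL^2_xL^r_y}\leqslant CT^{1/p}\|u\|_{L^2_{x,y}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Take $s=s_r+\frac\varepsilon4$ and $\alpha=d_1\delta_q+\frac\varepsilon2$, where $\varepsilon=0$ is allowed if $q,r<\infty$. Condition \eqref{eq.lower} gives $r>2$ and $\beta>\frac12$. Lemma~\ref{lem.sobolev} and Proposition~\ref{prop.q2} yield
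\begin{equation}\label{eq.chain}
    \|U(t)u\|_{L^p_TL^q_xL^r_y}\leqslant C\|U(t)(1+L)^{\alpha/2}u\|_{L^p_TL^2_xL^r_y}\leqslant C\|u\|_{H^{2s+\alpha}_G}.
\end{equation}
As $2s+\alpha=\gamma_{q,r}+\varepsilon$, this is \eqref{eq.hom}.

The other two estimates follow in the usual way. By \eqref{eq.hom}, the operator
\[
    S=U(t)(1+L)^{-(\gamma_{q,r}+\varepsilon)/2}
\]
is bounded from $L^2_{x,y}$ to $L^p_TL^q_xL^r_y$, and \eqref{eq.dual} is the bound for $S^*$. Here and below, the integrals are first defined for functions that also belong to $L^1_TL^2_{x,y}$. They extend by density, all the dual exponents being finite.

Let $S_1$ and $S_2$ be the operators $S$ attached to $(p,q,r)$ and $(a,b,c)$, with $\varepsilon/2$ in place of $\varepsilon$. Then $K=S_1S_2^*$ is bounded from $L^{a'}_TL^{b'}_xL^{c'}_y$ to $L^p_TL^q_xL^r_y$. With $g=(1+L)^{(\gamma_{q,r}+\gamma_{b,c}+\varepsilon)/2}F$, the integral in \eqref{eq.inhom} equals $K(\one_{(0,t)}g)(t)$. Since $a'<2<p$, it is bounded by the argument of Christ and Kiselev \cite{CK}, which we recall.

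Normalize $g$ so that $\phi(t)=\int_0^t\|g(t')\|^{a'}_{L^{b'}_xL^{c'}_y}\dd t'$ satisfies $\phi(T)=1$. Let $J_{n,j}$ be the interval on which $j-1<2^n\phi\leqslant j$. If $0<\phi(t')<\phi(t)$, there is exactly one pair $(n,j)$ with $t'\in J_{n,2j-1}$ and $t\in J_{n,2j}$. Moreover $g$ vanishes almost everywhere on any interval where $\phi$ is constant. Therefore
\[
    K(\one_{(0,t)}g)(t)=\sum_{n\geqslant1}\sum_{j=1}^{2^{n-1}}\one_{J_{n,2j}}(t)\,K(\one_{J_{n,2j-1}}g)(t).
\]
For fixed $n$, the terms have disjoint supports in $t$ and norms at most $\|K\|2^{-n/a'}$. The whole sum thus has norm at most $\|K\|\sum_n2^{n/p-n/a'}<\infty$, which proves \eqref{eq.inhom}.
\end{proof}

\subsection{The rescaled estimate on the Euclidean space}\label{sec.eucl}

Apply \eqref{eq.classical} to $f(\lambda\,\cdot)$. Since $\varphi(P)\big(f(\lambda\,\cdot)\big)=(\varphi(\lambda P)f)(\lambda\,\cdot)$, we find
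\[
    \lambda^{-d_2/r}\|e^{it(\lambda P)^\sigma}f\|_{L^p(\R;L^r)}\leqslant C\lambda^{-d_2/2}\|(1+\lambda P)^sf\|_{L^2}.
\]
This is \eqref{eq.scaled}, with a constant independent of $T$.

\subsection{The rescaled estimate on a compact manifold}\label{sec.compact}

Set $\tau=\lambda^\sigma t$ and cover $[0,\lambda^\sigma T]$ by at most $\lambda^\sigma(1+T)$ unit intervals. The flow preserves $\|(1+P)^sf\|_{L^2}$, so \eqref{eq.classical} applies on each of them, and
\[
    \|e^{it(\lambda P)^\sigma}f\|_{L^p_TL^r_y}^p=\lambda^{-\sigma}\int_0^{\lambda^\sigma T}\|e^{i\tau P^\sigma}f\|_{L^r}^p\dd\tau\leqslant C(1+T)\|(1+P)^sf\|_{L^2}^p.
\]
The positive eigenvalues $\rho$ of $P$ are bounded away from zero, so they satisfy $1+\rho\leqslant C\rho\leqslant C\lambda^{-1}(1+\lambda\rho)$. For $f\perp\ker P$ this gives \eqref{eq.scaled}. The proof of Theorem~\ref{thm.main} is now complete.

\section{Application to the range of exponents}\label{sec.range}

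We obtain Theorem~\ref{thm.range} by interpolating between Proposition~\ref{prop.q2} and the conservation of the $L^2$ norm.

\begin{proof}[Proof of Theorem~\ref{thm.range}]
It suffices to show that, whenever $(p,r)$ satisfies \eqref{eq.line},
\begin{equation}\label{eq.goal}
    \|U(t)u\|_{L^p_TL^2_xL^r_y}\leqslant C\|u\|_{H_G^{2s_r+\varepsilon/2}}.
\end{equation}
Indeed, \eqref{eq.chain} then gives \eqref{eq.hom}, and the passage to \eqref{eq.dual} and \eqref{eq.inhom} used only $p,a>2$.

If $r=\infty$, then \eqref{eq.line} and $d_2\geqslant2$ force $(d_2,\sigma,p)=(2,1,4)$. In that case \eqref{eq.lower} holds and \eqref{eq.goal} has been proved. Otherwise $\delta_r<\bar\delta:=\min(\frac12,\frac1k)$. Choose $(p_1,r_1)$ satisfying \eqref{eq.line} with $\delta_r<\delta_{r_1}<\bar\delta$, and put $s=s_{r_1}+\frac\varepsilon8$. The corresponding value of $\beta$ is $d_2\delta_{r_1}$ in the Euclidean case. In the compact case it is
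\[
    \Big(d_2-\frac k2\Big)\delta_{r_1}+\frac\varepsilon8\geqslant\frac{d_2\delta_{r_1}}2+\frac\varepsilon8.
\]
Since $d_2\bar\delta\geqslant1$, both values exceed $\frac12$ once $\delta_{r_1}$ is close enough to $\bar\delta$. Proposition~\ref{prop.q2} then applies to $p_1,r_1,s$.

Let $\theta=\delta_r/\delta_{r_1}\in[0,1)$, so that $\frac1p=\frac\theta{p_1}$, $\frac1r=\frac{1-\theta}2+\frac\theta{r_1}$ and $s_r=\theta s_{r_1}$. For $j\geqslant0$ put $u^j=\one_{[2^j,2^{j+1})}(1+L)\,u$. By Hölder's inequality,
\begin{align*}
    \|U(t)u^j\|_{L^p_TL^2_xL^r_y}
    &\leqslant\|U(t)u^j\|_{L^\infty_TL^2_{x,y}}^{1-\theta}\,\|U(t)u^j\|_{L^{p_1}_TL^2_xL^{r_1}_y}^{\theta}\\
    &\leqslant C2^{j\theta s}\|u^j\|_{L^2_{x,y}}
    \leqslant C2^{-j\varepsilon/8}\|u\|_{H_G^{2s_r+\varepsilon/2}}.
\end{align*}
Summing over $j$ gives \eqref{eq.goal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGX} H. Bahouri, P. Gérard and C.-J. Xu, \emph{Espaces de Besov et estimations de Strichartz généralisées sur le groupe de Heisenberg}, J. Anal. Math. \textbf{82} (2000), 93--118.

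\bibitem{Baouendi} M. S. Baouendi, \emph{Sur une classe d'opérateurs elliptiques dégénérés}, Bull. Soc. Math. France \textbf{95} (1967), 45--87.

\bibitem{BF} D. Barilari and S. Flynn, \emph{Refined Strichartz estimates for sub-Laplacians in Heisenberg and $H$-type groups}, arXiv:2501.04415.

\bibitem{BGT} N. Burq, P. Gérard and N. Tzvetkov, \emph{Strichartz inequalities and the nonlinear Schrödinger equation on compact manifolds}, Amer. J. Math. \textbf{126} (2004), 569--605.

\bibitem{BL} N. Burq and M. Latocca, \emph{Strichartz estimates for a class of Baouendi--Grushin operators}, arXiv:2411.19808.

\bibitem{CDM} F. Cacciafesta, E. Danesi and L. Meng, \emph{Strichartz estimates for the half wave/Klein--Gordon and Dirac equations on compact manifolds without boundary}, arXiv:2303.05841.

\bibitem{COX} Y. Cho, T. Ozawa and S. Xia, \emph{Remarks on some dispersive estimates}, Commun. Pure Appl. Anal. \textbf{10} (2011), 1121--1128.

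\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. \textbf{179} (2001), 409--425.

\bibitem{DH} M. Del Hierro, \emph{Dispersive and Strichartz estimates on $H$-type groups}, Studia Math. \textbf{169} (2005), 1--20.

\bibitem{Dinh} V. D. Dinh, \emph{Strichartz estimates for the fractional Schrödinger and wave equations on compact manifolds without boundary}, J. Differential Equations \textbf{263} (2017), 8804--8837; arXiv:1609.07305.

\bibitem{GG} P. Gérard and S. Grellier, \emph{The cubic Szeg\H{o} equation}, Ann. Sci. Éc. Norm. Supér. (4) \textbf{43} (2010), 761--810.

\bibitem{GMS} S. Ghosh, S. S. Mondal and J. Swain, \emph{On local dispersive and Strichartz estimates for the Grushin operator}, arXiv:2306.10298.

\bibitem{Grushin} V. V. Grushin, \emph{On a class of hypoelliptic operators}, Mat. Sb. \textbf{83} (1970), 456--473.

\bibitem{HSU} H. Hess, R. Schrader and D. A. Uhlenbrock, \emph{Domination of semigroups and generalization of Kato's inequality}, Duke Math. J. \textbf{44} (1977), 893--904.

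\bibitem{Kap} L. V. Kapitanski, \emph{Some generalizations of the Strichartz--Brenner inequality}, Leningrad Math. J. \textbf{1} (1990), 693--726.

\bibitem{Kato} T. Kato, \emph{Trotter's product formula for an arbitrary pair of self-adjoint contraction semigroups}, in Topics in Functional Analysis, Academic Press, 1978, 185--195.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{MSS} G. Mockenhaupt, A. Seeger and C. D. Sogge, \emph{Local smoothing of Fourier integral operators and Carleson--Sjölin estimates}, J. Amer. Math. Soc. \textbf{6} (1993), 65--130.

\bibitem{Simon} B. Simon, \emph{Kato's inequality and the comparison of semigroups}, J. Funct. Anal. \textbf{32} (1979), 97--101.

\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

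\bibitem{TV} N. Tzvetkov and N. Visciglia, \emph{Small data scattering for the nonlinear Schrödinger equation on product spaces}, Comm. Partial Differential Equations \textbf{37} (2012), 125--135.

\end{thebibliography}

\end{document}
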